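\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The exact range of Steenbrink vanishing]{The exact range of Steenbrink vanishing for smooth varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

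\begin{document}

\begin{abstract}
We prove that a smooth quasi-projective variety in positive characteristic satisfies Steenbrink vanishing if and only if its dimension is at most five, and we determine in every dimension the bidegrees in which the vanishing holds. From dimension six on, Steenbrink vanishing fails for every normal quasi-projective variety that admits a log resolution. The results hold for all primes and do not assume resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following property, in the form given by Kawakami \cite[Definition 1.1]{Kaw25}.

\begin{defn}[Steenbrink vanishing]
A normal variety $X$ \emph{satisfies Steenbrink vanishing} if
\[
R^j\pi_*\Omega^i_Y(\log E)(-E)=0\qquad\text{whenever } i+j>\dim X
\]
for every log resolution $\pi\colon Y\to X$ with reduced exceptional divisor $E$.
\end{defn}

Every complex normal variety has this property \cite[Theorem 2(b)]{Ste}. In characteristic $p>0$ it fails for certain cones, and Kawakami \cite{Kaw25} proposed to find the classes of mild singularities for which it survives.

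For a smooth variety of dimension $d$, the case $i=d$ is a theorem of Chatzistamatiou--R\"ulling \cite{CR}. The case $i=j=d-1$ was proved in \cite{Kaw25}, more generally for rational singularities that are $F$-injective when $d=3$. In dimension three, the vanishing is known in all bidegrees for $\mathbb Q$-factorial varieties that are strongly $F$-regular, klt with $p>41$, or $F$-pure with $p>5$ \cite{BKR,Kaw25,Kaw26a}. In the other direction, logarithmic extension of forms, which is related by duality to the case $j=d-1$, fails for some strongly $F$-regular singularities of dimension $d\geq 2p$ \cite[Theorem D]{Kaw26b}. These works do not decide whether any variety of dimension at least four satisfies Steenbrink vanishing.

We show that in dimension at least six no singularity is mild enough. All varieties below are defined over an algebraically closed field of arbitrary characteristic $p>0$.

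\begin{theo}\label{A}
Let $X$ be a normal quasi-projective variety of dimension $d\geq 6$ that admits a log resolution. Then $X$ does not satisfy Steenbrink vanishing. More precisely, suppose that
\begin{equation}\label{eq:bad}
i+j>d,\qquad i\leq d-2,\qquad j\leq d-2,\qquad (i,j)\neq(d-2,d-2).
\end{equation}
Then $R^j\pi_*\Omega^i_Y(\log E)(-E)\neq0$ for some log resolution $\pi\colon Y\to X$.
\end{theo}

\begin{rem}
\begin{enumerate}
\item If $X$ is smooth, our $\pi$ is a sequence of blow-ups with smooth centers, and $E$ supports a $\pi$-ample divisor.
\item The centers meet the smooth locus of $X$, as the definition allows. Theorem \ref{A} does not concern the weaker property in which $\pi$ is required to be an isomorphism over the smooth locus.
\item The bidegrees \eqref{eq:bad} have $i<d$. We do not settle whether strongly $F$-regular singularities satisfy Grauert--Riemenschneider vanishing in all dimensions.
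\end{enumerate}
\end{rem}

\subsection{Smooth varieties}
For smooth varieties, the list \eqref{eq:bad} is complete.

\begin{theo}\label{B}
Let $X$ be a smooth variety of dimension $d$, and let $\pi\colon Y\to X$ be a log resolution with reduced exceptional divisor $E$. Let $j>0$. Then
\[
R^j\pi_*\Omega^i_Y(\log E)(-E)=0
\]
if $i\geq d-1$, if $j\geq d-1$, or if $(i,j)=(d-2,d-2)$.
\end{theo}

Here $\pi$ is arbitrary. We do not assume that it can be compared with a sequence of blow-ups with smooth centers. Since \eqref{eq:bad} has a solution exactly when $d\geq6$, the two theorems give a sharp threshold.

\begin{theo}\label{C}
A smooth quasi-projective variety $X$ satisfies Steenbrink vanishing if and only if $\dim X\leq5$.
\end{theo}

\subsection{Strategy of the proofs}
For Theorem \ref{B}, we resolve $\Omega^i_Y(\log E)(-E)$ by the sheaves of forms on the strata of $E$. Chow correspondences act on the cohomology of these sheaves by \cite{CR}. Moving $\pi(E)$ by a translation, we construct partial homotopies between the identity of the complex of strata and correspondences with small support. The idea of treating the strata as a complex of correspondences is due to Gillet--Soul\'e \cite{GS}. The case $j=d-1$ is reduced, by the same translation, to blow-ups of a regular local scheme of dimension two.

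For Theorem \ref{A}, we take a tame cyclic cover of $\A^n$ branched along all $\F_p$-rational hyperplanes. On a resolution of the cover, we write down an exact one-form that has poles only over the origin. Deducing non-vanishing from exact forms is a classical method, going back to Mumford, Tango and Raynaud (see \cite{Muk}). The pathologies of this arrangement were studied by Langer \cite{Lan16,Lan19} and Cascini--Tanaka \cite{CT}. When $n\geq4$, the cover violates the bound $i+j\leq n$ by at least two. This margin allows us to transfer the failure to the ambient space $\A^{n+2}$.

\section{Preliminaries}

\subsection{Notation and terminology}
The ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$. A \emph{log resolution} is a projective birational morphism from a smooth variety whose reduced exceptional divisor has simple normal crossings (snc).

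For an snc divisor $E=\sum_aE_a$ on a smooth variety $Y$, we write
\[
\Omega^i_{Y,E}\coloneqq\Omega^i_Y(\log E)(-E).
\]
Let $Y_s$ be the disjoint union of the $s$-fold intersections of components of $E$, with $Y_0=Y$. The alternating sums of restrictions give the standard resolution
\begin{equation}\label{eq:res}
0\to\Omega^i_{Y,E}\to\Omega^i_{Y_0}\xrightarrow{\partial_0}\Omega^i_{Y_1}\xrightarrow{\partial_1}\Omega^i_{Y_2}\xrightarrow{\partial_2}\cdots .
\end{equation}
Thus $\Omega^i_{Y,E}$ consists of the forms that restrict to zero on every $E_a$. In particular, a morphism $Y'\to Y$ that maps an snc divisor $E'$ into $E$ pulls $\Omega^i_{Y,E}$ back into $\Omega^i_{Y',E'}$.

Let $f\colon Y\to X$ be proper, let $F$ be the fiber over a closed point $x$, and put $m=\dim Y$. Grothendieck duality and local duality give
\begin{equation}\label{eq:dual}
(R^jf_*\Omega^i_{Y,E})_x\neq0\iff H^{m-j}_F\bigl(Y,\Omega^{m-i}_Y(\log E)\bigr)\neq0 .
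\end{equation}

\subsection{Blow-ups and hypersurface sections}
We need two standard facts.

\begin{lem}\label{lem:blowup}
Let $E$ be an snc divisor on a smooth variety $Y$, and let $C\subsetneq Y$ be a smooth closed subvariety having normal crossings with $E$. Let $\sigma\colon Y'\to Y$ be the blow-up of $C$, and set $E'=\sigma^{-1}(E\cup C)_{\mathrm{red}}$.
\begin{enumerate}
\item If $C\subset E$, then $R\sigma_*\Omega^i_{Y',E'}=\Omega^i_{Y,E}$ and $R\sigma_*\Omega^i_{Y'}(\log E')=\Omega^i_Y(\log E)$.
\item If $C\not\subset E$, then $R\sigma_*\Omega^i_{Y',E'}$ is the kernel of the surjection $\Omega^i_{Y,E}\to\Omega^i_{C,E|_C}$.
\end{enumerate}
\end{lem}
\begin{proof}
The second equality in (1) is dual to the first. Using \'etale coordinates and the K\"unneth formula, we may assume that $Y=\A^c$, that $C$ is the origin, and that $E$ is a union of coordinate hyperplanes.

Let $G$ be the exceptional divisor. Since $\Omega^1_{Y'}(\log G)=\sigma^*\Omega^1_Y(G)$, we have $\Omega^i_{Y',G}=\sigma^*\Omega^i_Y((i-1)G)$. Hence $R\sigma_*\Omega^i_{Y',G}$ is $\Omega^i_Y$ for $i>0$ and the ideal of the origin for $i=0$. This proves (2). For (1), resolve $\Omega^i_{Y',E'}$ by the sheaves $\Omega^i_{S,G|_S}$ as in \eqref{eq:res}, where $S$ runs through the strict transforms of the strata of $(Y,E)$. Applying the computation to each $S$, we recover the resolution \eqref{eq:res} of $\Omega^i_{Y,E}$ when $i>0$. When $i=0$, we recover it up to the augmented cochain complex of a simplex, which is acyclic.
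\end{proof}

\begin{lem}\label{lem:lef}
Let $T$ be a smooth variety of dimension $m$, projective over an affine variety $X$.
\begin{enumerate}
\item If $S\subset T$ is a sufficiently ample smooth divisor and $i+q>m$, then the Gysin map $H^{q-1}(S,\Omega^{i-1}_S)\to H^q(T,\Omega^i_T)$ is surjective.
\item If $m\geq2$ and $T$ is generically finite over its image in $X$, then $H^{m-1}(T,\omega_T)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we may assume $q\geq1$. The cokernel embeds in $H^q(\Omega^i_T(\log S))$. Consider, for $l\geq1$, the exact sequences
\begin{gather*}
0\to\Omega^i_T(\log S)\to\Omega^i_T(S)\to\Omega^i_S(S)\to0,\\
0\to\Omega^a_S(lS)\to\Omega^{a+1}_T((l+1)S)|_S\to\Omega^{a+1}_S((l+1)S)\to0.
\end{gather*}
By Serre vanishing their middle terms have no higher cohomology. Thus $H^q(\Omega^i_T(\log S))$ is a quotient of $H^0(\Omega_S^{i+q-1}(qS))=0$.

Applying (1) to general divisors reduces (2) to $m=2$. This case follows from \cite[Theorem 10.4]{Kol} and Stein factorization.
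\end{proof}

\section{Correspondences and the exceptional divisor}\label{sec:cor}

In this section $X$ is a smooth affine variety of dimension $d$ with an \'etale morphism $\xi\colon X\to\A^d$. Let $\pi\colon Y\to X$ be a log resolution with reduced exceptional divisor $E$, and put $Z=\pi(E)$. Then $\dim Z\leq d-2$, the morphism $\pi$ is an isomorphism over $X\setminus Z$, and $E=\pi^{-1}(Z)$ as sets.

\subsection{The action of correspondences}
Let $T$ and $S$ be smooth equidimensional schemes, projective over $X$. We view a class in $\CH_*(T\times_XS)$ as a correspondence from $T$ to $S$. We use the following results of \cite[Sections 2 and 3]{CR}.
\begin{enumerate}
\item[(C1)] A class in $\CH_m(T\times_XS)$ induces maps $H^q(T,\Omega^i_T)\to H^{q+r}(S,\Omega_S^{i+r})$, where $r=\dim S-m$. This action respects composition. Graphs and their transposes act by push-forward and pull-back.
\item[(C2)] Suppose that $m=\dim S=\dim T$. A cycle whose support has image of dimension less than $i$ in $T$ annihilates $H^q(T,\Omega^i_T)$ for all $q$.
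\end{enumerate}

Set $\Cor(T,S)=\CH_{\dim S}(T\times_XS)$. We regard $\partial_s$, $\pi^*$ and $\pi_*$ as elements of $\Cor(Y_s,Y_{s+1})$, $\Cor(X,Y)$ and $\Cor(Y,X)$. Precomposition with a pull-back is push-forward of cycles in the first factor.

The correspondence $\id-\pi^*\pi_*$ vanishes over $X\setminus Z$, so it is supported on $E\times_XY$. Hence there is $h_0\in\Cor(Y_1,Y)$ with
\begin{equation}\label{eq:h0}
\id_Y=\pi^*\pi_*+h_0\partial_0 .
\end{equation}
We extend this identity by two steps.

\begin{lem}\label{lem:exact}
Suppose that the image of $S$ in $X$ lies in $Z$. Then the complex
\[
\Cor(Y_3,S)\to\Cor(Y_2,S)\to\Cor(Y_1,S)\to\Cor(Y,S)\to0
\]
given by precomposition with the $\partial_s$ is exact.
\end{lem}
\begin{proof}
Put $m=\dim S$ and $Q=Y\times_XS$. The closed subsets $E_a\times_XS$ cover $Q$. The terms of Bloch's cycle complex $z_m(Q,\bullet)$ are free on subvarieties, so the \v Cech complex of this closed cover is a resolution of it. The resulting spectral sequence gives exactness at $\Cor(Y,S)$ and $\Cor(Y_1,S)$. It also identifies the homology at $\Cor(Y_2,S)$ with the cokernel of
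\begin{equation}\label{eq:K1}
\CH_m(Y_1\times_XS,1)\to\CH_m(Y\times_XS,1).
\end{equation}

The group $\CH_m(T\times_XS,1)$ is a motivic cohomology group of the smooth scheme $T\times S$ with supports in $T\times_XS$. It can therefore be composed with correspondences by the usual formula \cite{Blo,Lev}. For $\zeta\in\CH_m(Y\times_XS,1)$, identity \eqref{eq:h0} gives
\[
\zeta=(\zeta\pi^*)\pi_*+(\zeta h_0)\partial_0 .
\]
The first term is zero because $\zeta\pi^*\in\CH_m(S,1)=\CH^0(S,1)=0$. The second lies in the image of \eqref{eq:K1}.
\end{proof}

\subsection{Translations}
For $v\in k^d$, consider the scheme
\[
\{(x,x',w)\in X\times X\times\A^1\mid \xi(x)-\xi(x')=wv\}.
\]
It is \'etale over $X\times\A^1$ under both projections. The diagonal of $X$ is open and closed in its fiber over $w=0$. We remove the rest of that fiber and call the result $\Lambda_v$.

\begin{lem}\label{lem:move}
There are cycles $g_1$ and $g_2$, with classes in $\Cor(Y_1,Y_1)$ and $\Cor(Y_2,Y_2)$, such that:
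\begin{enumerate}
\item $g_1\partial_0=\partial_0\pi^*\pi_*$ and $g_2\partial_1=\partial_1g_1$;
\item each component $G\subset E_a\times_XE_b$ of $g_1$ has image of dimension at most $\dim\pi(E_b)$ in $E_a$;
\item the support of $g_2$ has image of dimension at most $d-3$ in the first factor.
\end{enumerate}
\end{lem}
\begin{proof}
Put $Z_b=\pi(E_b)$. The general fiber of
\[
Y\times Z_b\to\A^d,\qquad (y,z)\mapsto\xi(\pi(y))-\xi(z),
\]
has dimension at most $\dim Z_b$. Take $v$ general, and let $\mathcal W_b$ be the closure of the generic fiber of $\Lambda_v\times_{X\times X}(Y\times Z_b)\to\A^1$. Its fiber over $w=0$ is a closed subset $W_b\subset\pi^{-1}(Z_b)$ with $\dim W_b\leq\dim Z_b$. Set $\mathcal W=\bigcup_b\mathcal W_b$ and $W=\bigcup_bW_b\subset E$.

Let $S$ be a component of $Y_1$ or $Y_2$, with structure map $f_S\colon S\to X$. Take the refined pull-back of $[\Lambda_v]$ to $Y\times S\times\A^1$. Over the generic point of $\A^1$ it is supported on $\mathcal W\times_ZS$. Specializing to $w=0$, we obtain a class
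\[
\gamma_S\in\CH_{\dim S}(W\times_XS).
\]
Refined Gysin maps commute with each other, with specialization, and with proper push-forward \cite[Chapter 6 and Section 20.3]{Ful}. Hence $\gamma_S$ maps to $f_S^*\pi_*$ in $\Cor(Y,S)$, and $\gamma_S$ restricts to $\gamma_{S'}$ when $S'\subset S$. Moreover, $\gamma_{E_b}$ is represented by a cycle on $W_b\times_XE_b$. Let $\gamma$ be the sum of these cycles over all $b$. Then $\partial_1\gamma=0$ in $\CH_{d-2}(W\times_XY_2)$.

Let $W^c$ be the irreducible components of $W$, and choose indices $a(c)$ with $W^c\subset E_{a(c)}$. By assigning each component of $\gamma$ to one $W^c$, we lift $\gamma$ to a cycle $\tilde\gamma$ on $\coprod_cW^c\times_XY_1$. Let $g_1$ be its push-forward under the inclusions $W^c\subset E_{a(c)}$. Then (2) and the first equality in (1) hold.

The class $\partial_1\tilde\gamma$ maps to zero on $W\times_XY_2$. By the Mayer--Vietoris sequence for closed covers, it is the boundary of an element of
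\[
\bigoplus_{c<c'}\CH_{d-2}\bigl((W^c\cap W^{c'})\times_XY_2\bigr).
\]
The terms with $a(c)=a(c')$ contribute zero to $\partial_1g_1$. We push the other terms forward to $(E_{a(c)}\cap E_{a(c')})\times_XY_2$. With the appropriate signs, they give $g_2$ with $g_2\partial_1=\partial_1g_1$. Finally, (3) holds because $\dim(W^c\cap W^{c'})\leq d-3$.
\end{proof}

\begin{prop}\label{prop:homotopy}
There are $h_1\in\Cor(Y_2,Y_1)$ and $h_2\in\Cor(Y_3,Y_2)$ such that
\begin{align}
\id_{Y_1}&=\partial_0h_0+g_1+h_1\partial_1,\label{eq:h1}\\
\id_{Y_2}&=\partial_1h_1+g_2+h_2\partial_2.\label{eq:h2}
\end{align}
\end{prop}
\begin{proof}
By \eqref{eq:h0} and Lemma \ref{lem:move}(1), we have $(\id-\partial_0h_0-g_1)\partial_0=0$. Lemma \ref{lem:exact} with $S=Y_1$ gives $h_1$. Then
\[
(\id-\partial_1h_1-g_2)\partial_1=\partial_1(\partial_0h_0+g_1)-\partial_1g_1=0,
\]
and Lemma \ref{lem:exact} with $S=Y_2$ gives $h_2$.
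\end{proof}

\begin{lem}\label{lem:kill}
Let $d\geq4$, and let $G\subset E_a\times_XE_b$ be a subvariety with image $W_G$ in $E_a$. Suppose that $\dim W_G\leq d-2$ and that $W_G\to\pi(W_G)$ is generically finite. Then $G$ annihilates $H^{d-3}(E_a,\Omega^{d-2}_{E_a})$.
\end{lem}
\begin{proof}
Cut $E_a$ by $d-4$ general sufficiently ample divisors to obtain a smooth threefold $\iota\colon T\hookrightarrow E_a$. At an intermediate stage of dimension $m\geq4$, the relevant bidegree is $(m-1,m-2)$, and $2m-3>m$. By Lemma \ref{lem:lef}(1),
\[
\iota_*\colon H^1(T,\Omega^2_T)\to H^{d-3}(E_a,\Omega^{d-2}_{E_a})
\]
is surjective.

The correspondence $G\iota_*$ is supported on $(W_G\cap T)\times_XE_b$. By generality, $W_G\cap T$ has dimension at most two, and its two-dimensional components are generically finite over their images in $X$. Let $G'$ be a component of $G\iota_*$, and let $S$ be a projective resolution of the image of $G'$ in $T$. Then $G'$ lifts birationally to $S\times_XE_b$, so its action on $H^1(T,\Omega_T^2)$ factors through $H^1(S,\Omega^2_S)$. This group is zero, trivially if $\dim S<2$ and by Lemma \ref{lem:lef}(2) otherwise.
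\end{proof}

\section{Cyclic covers branched along rational hyperplanes}\label{sec:cover}

\subsection{The arrangement}
Let $V$ be the $\F_p$-span of the coordinates $x_1,\dots,x_n$ of $\A^n$. Each nonzero subspace $U\subset V$ cuts out a linear subspace of $\A^n$. Blow up the strict transforms of these linear subspaces in order of increasing dimension, starting with the origin and ending with the hyperplanes. The result is the wonderful model $M_n\to\A^n$, with snc boundary $\partial M_n=\sum_UD_U$ \cite{DP,Li}. The divisor $D_V$ is the fiber over the origin.

The centers of a given dimension $m$ are disjoint and transversal to the boundary constructed up to that stage. With its induced boundary, each of them is isomorphic to $(M_m,\partial M_m)$.

\begin{lem}\label{lem:arr}
We have $H^q(M_n,\Omega^i_{M_n,\partial M_n})=0$ for $i+q>n$.
\end{lem}
\begin{proof}
The corresponding statement holds for $\A^n$ with empty boundary. By Lemma \ref{lem:blowup}(2), it is preserved by each blow-up provided that $H^{q-1}(M_m,\Omega^i_{M_m,\partial M_m})=0$ for all $m<n$. This holds by induction on $n$, since $i+q-1>m$.
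\end{proof}

Fix $n\geq4$, write $M=M_n$, and set $[r]=(p^r-1)/(p-1)$. Let $\Delta$ be the Moore determinant $\det(x_j^{p^l})_{0\leq l<n,\,1\leq j\leq n}$. Up to a constant, it is the product of one generator of each line in $V$. Thus $\Delta$ vanishes along $D_U$ to order $[\dim U]$. Let $y$ and $z$ be the Moore determinants of $(x_1,\dots,x_{n-1})$ and $(x_2,\dots,x_{n-1})$. Define a one-form
\[
\Theta=\det\begin{pmatrix}
x_1&\cdots&x_n\\
x_1^p&\cdots&x_n^p\\
\vdots&&\vdots\\
x_1^{p^{n-2}}&\cdots&x_n^{p^{n-2}}\\
dx_1&\cdots&dx_n
\end{pmatrix}.
\]
It is nonzero and homogeneous of degree $1+[n-1]$.

\begin{lem}\label{lem:theta}
\begin{enumerate}
\item As a section of $\Omega^1_M(\log\partial M)$, the form $\Theta$ vanishes along $D_U$ to order at least $1+[r-1]$, where $r=\dim U$.
\item There is a rational function $c$ such that $y^{-2}\Theta=z^{-p}\,dc$.
\end{enumerate}
\end{lem}
\begin{proof}
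The group $\mathrm{GL}_n(\F_p)$ preserves $\Theta$ up to a constant, so in (1) we may take $U=\langle x_1,\dots,x_r\rangle$. For $j\leq r$, both $x_j$ and $dx_j=x_j\dlog x_j$ vanish along $D_U$. In each term of the determinant, the first $r$ columns occupy distinct rows. They therefore contribute order at least $1+(1+p+\dots+p^{r-2})=1+[r-1]$.

For (2), since $y\neq0$ there are rational functions $c_1,\dots,c_{n-1}$ with
\[
x_n^{p^l}=\sum_{j<n}c_jx_j^{p^l}\qquad(0\leq l\leq n-2).
\]
A column operation gives $\Theta=y\,(dx_n-\sum_{j<n}c_j\,dx_j)$. Differentiating the equations, we find
\[
\sum_{j<n}x_j\,dc_j=\Theta/y,\qquad\sum_{j<n}x_j^{p^l}dc_j=0\quad(1\leq l\leq n-2).
\]
Cramer's rule yields $dc_1=z^p\Theta/y^2$.
\end{proof}

\subsection{The cover}
The numbers
\[
\lambda_r=\frac{1+[r-1]}{[r]}=\frac{1+[r-1]}{1+p[r-1]}
\]
decrease strictly from $\lambda_1=1$. We can therefore choose positive integers $a,b,N$ with $p\nmid N$ such that $\sigma=p(1-a/N)$ and $\varepsilon=pb/N-2$ satisfy
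\begin{equation}\label{eq:choice}
\sigma<\lambda_{n-1},\qquad\varepsilon>0,\qquad1+[n-1]-\sigma[n]+\varepsilon[n-1]<0 .
\end{equation}
Indeed, these are open conditions, and they hold when $\lambda_n<\sigma<\lambda_{n-1}$ and $\varepsilon$ is small. Put $f=\Delta^ay^b$. We resolve the hypersurface $\{t^N=f\}\subset\A^n\times\A^1$.

On $M\times\A^1$, the ideal $(t^N,f)$ is monomial with respect to the snc divisor $\partial M\times\A^1+M\times\{0\}$. It becomes invertible after finitely many blow-ups of intersections of two boundary components \cite{Gow}. Let $P\to M\times\A^1$ be their composite, and let $B$ be the reduced boundary of $P$. The sheaf $\Omega^1_P(\log B)$ is the pull-back of $\Omega^1_M(\log\partial M)\oplus\sO\cdot\dlog t$. Let $H\subset P$ be the zero scheme of $t^N-f$, viewed as a section of the invertible sheaf $(t^N,f)\sO_P$.

Near $H$, the function $u=t^N/f$ is a unit and $H=\{u=1\}$. The form $\dlog u=N\dlog t-\dlog f$ vanishes nowhere in $\Omega^1_P(\log B)$. Hence $H$ is smooth and $B+H$ is snc. Moreover, with $B_H=B|_H$, the proper surjective generically finite map $\mu\colon H\to M$ satisfies
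\begin{equation}\label{eq:logetale}
\Omega^1_H(\log B_H)=\mu^*\Omega^1_M(\log\partial M).
\end{equation}

\begin{prop}\label{prop:H}
We have
\[
H^{n-1}(H,\Omega^i_{H,B_H})\neq0\quad(0\leq i\leq n-1),\qquad H^{n-2}(H,\omega_H)\neq0 .
\]
\end{prop}
\begin{proof}
Let $F=\mu^{-1}(D_V)$ be the fiber of $H$ over $0\in\A^n$. By Lemma \ref{lem:theta}(2), the rational form
\[
\eta\coloneqq(t/\Delta)^p\,y^{-2}\,\Theta=d\bigl((t/\Delta z)^p\,c\bigr)
\]
on $H$ is exact. Since $t^N=\Delta^ay^b$ on $H$,
\[
\Div\bigl((t/\Delta)^py^{-2}\bigr)=\mu^*(\varepsilon\Div y-\sigma\Div\Delta).
\]
For $r<n$ we have $1+[r-1]-\sigma[r]>0$ by \eqref{eq:choice}. Lemma \ref{lem:theta}(1) now shows that $\eta$ is a section of $\Omega^1_H(\log B_H)$ over $H\setminus F$.

Let $1\leq s\leq n$. Choose a wedge product $\tau$ of $s-1$ of the forms $\dlog x_j$ such that $\Theta\wedge\tau\neq0$. Then $\eta\wedge\tau$ is logarithmic on $H\setminus F$. As $\Theta\wedge\tau$ is homogeneous of degree $1+[n-1]$, it has exactly this order along $D_V$ in $\Omega^s_M(\log\partial M)$. By \eqref{eq:logetale}, the order of $\eta\wedge\tau$ along a component of $F$ dominating $D_V$ is a positive multiple of
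\[
1+[n-1]-\sigma[n]+\varepsilon[n-1]<0 .
\]
Thus $\eta\wedge\tau$ does not extend across $F$, and $H^1_F(H,\Omega^s_H(\log B_H))\neq0$. The first assertion follows from \eqref{eq:dual}.

Being exact, $\eta$ is closed and is killed by the Cartier operator. By the logarithmic Cartier isomorphism (see \cite[Section 3]{Kaw25}), it is a section of $d\sO_H$ over $H\setminus F$. It does not extend across $F$, so $H^1_F(H,d\sO_H)\neq0$. On the other hand, $H^1_F(H,\sO_H)=0$ by Lemma \ref{lem:lef}(2) and \eqref{eq:dual}. The exact sequence of abelian sheaves
\[
0\to\sO_H\xrightarrow{(\cdot)^p}\sO_H\xrightarrow{d}d\sO_H\to0
\]
gives $H^2_F(H,\sO_H)\neq0$. This is dual to the second assertion.
\end{proof}

\section{Proof of main theorems}

We begin with the vanishing statements.

\begin{prop}\label{prop:columns}
In the setting of Section \ref{sec:cor}, the following hold.
\begin{enumerate}
\item $H^j(Y,\Omega^i_{Y,E})=0$ for $i\geq d-1$ and $j>0$.
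\item $H^{d-2}(Y,\Omega^{d-2}_{Y,E})=0$ if $d\geq4$.
\end{enumerate}
\end{prop}
\begin{proof}
The resolution \eqref{eq:res} gives a spectral sequence
\[
\mathrm E_1^{s,q}=H^q(Y_s,\Omega^i_{Y_s})\Longrightarrow H^{s+q}(Y,\Omega^i_{Y,E}),
\]
with $\mathrm E_1^{s,q}=0$ for $s>d-i$. Since $X$ is affine, $\pi^*\pi_*$ is zero on cohomology of positive degree. By \eqref{eq:h0}, we have $\mathrm E_2^{0,q}=0$ for $q>0$. This settles $i=d$.

Let $i=d-1$. Then $\partial_1$ acts as zero, and so does $g_1$, by (C2) and Lemma \ref{lem:move}(2). By \eqref{eq:h1}, we have $\mathrm E_2^{1,q}=0$ for all $q$. This proves (1).

Let $i=d-2$. In the same way, $\partial_2$ and $g_2$ act as zero, and \eqref{eq:h2} gives $\mathrm E_2^{2,q}=0$ for all $q$. It remains to show that $\mathrm E_2^{1,d-3}=0$.

Take $\alpha\in H^{d-3}(Y_1,\Omega^{d-2}_{Y_1})$ with $\partial_1\alpha=0$. Since $d-3>0$, we have
\[
h_0(\alpha-\partial_0h_0\alpha)=\pi^*\pi_*h_0\alpha=0 .
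\]
Changing $\alpha$ by a boundary, we may thus assume that $h_0\alpha=0$. Then $\alpha=g_1\alpha$ by \eqref{eq:h1}. Write $g_1=g'+g''$, where $g''$ collects the components $G\subset E_a\times_XE_b$ that dominate $E_b$.

The class $g'\partial_0\pi^*\in\CH_{d-1}(Y_1)$ is the push-forward of $g'$ to the second factor, so it is zero. By \eqref{eq:h0}, it follows that $(g'-g'\partial_0h_0)\partial_0=0$. Lemma \ref{lem:exact} gives $g'=g'\partial_0h_0+h'\partial_1$ for some $h'$. Hence $g'\alpha=0$.

If $G$ is a component of $g''$, its image in $E_a$ maps onto $\pi(E_b)$. This image has dimension at most $\dim\pi(E_b)$ by Lemma \ref{lem:move}(2), so it is generically finite over $\pi(E_b)$. Lemma \ref{lem:kill} gives $g''\alpha=0$. Therefore $\alpha=0$.
\end{proof}

\begin{prop}\label{prop:row}
In the setting of Section \ref{sec:cor}, suppose that $d\geq2$. Then $H^{d-1}(Y,\Omega^i_{Y,E})=0$ for all $i$.
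\end{prop}
\begin{proof}
Suppose not, and put $a=d-i$ and $\mathcal E=\Omega^a_Y(\log E)$. By \eqref{eq:dual}, there are a closed point $x\in X$, with fiber $F$, and a nonzero class $s\in H^1_F(Y,\mathcal E)$. As $\mathcal E$ is locally free, $s$ is a section of $\mathcal E(*F')/\mathcal E$, where $F'$ is the divisorial part of $F$. It is nonzero at the generic point $\zeta$ of some component $E_1$ of $F'$. Let $u,u_2,\dots,u_d$ be \'etale coordinates near $\zeta$ with $E_1=\{u=0\}$.

Let $Z'$ be the closure of $\xi(Z)$, and choose $v$ so that the line $\xi(x)+kv$ is not contained in $Z'$. Form $Y\times_X\Lambda_v$ using the first projection of $\Lambda_v$. This scheme is \'etale over $Y\times\A^1$. Let $\Sigma$ be its localization at the point over $(\zeta,0)$. It is regular of dimension two, with parameters $u$ and $w$. The second projection gives a map $\varphi\colon\Sigma\to X$ that agrees with $\pi$ modulo $w$.

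We claim that $\varphi^{-1}(Z)$ is the closed point. Otherwise some prime divisor of $Y\times\A^1$ containing $E_1\times\{0\}$ is mapped into $Z'$ by $(y,w)\mapsto\xi(\pi(y))-wv$. This divisor cannot dominate $Y$, because $\dim(Z'+kv)<d$. So it equals $E_1\times\A^1$, contrary to the choice of $v$.

Consequently there is a nonempty sequence of blow-ups of closed points $\Sigma'\to\Sigma$, with reduced exceptional divisor $C$, such that $\varphi$ lifts to $\psi\colon\Sigma'\to Y$ and $\psi^{-1}(E)\subset C$. Taking all differentials over $k$, we obtain
\[
\psi^*s\in H^1_C\bigl(\Sigma',\Omega^a_{\Sigma'}(\log C)\bigr).
\]

This group is zero. Indeed, after spreading out, Lemma \ref{lem:blowup}(1) shows that it is unchanged by every blow-up after the first. For a single blow-up, $C$ is a projective line over $k(\zeta)$ and
\[
\Omega^1_{\Sigma'}(\log C)|_C\cong\sO^{\oplus d-1}\oplus\sO(-1)^{\oplus2}.
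\]
Hence $\Omega^a_{\Sigma'}(\log C)(lC)|_C$ has no nonzero section for $l\geq1$, which gives the vanishing.

We now show that $\psi^*s\neq0$. Fix $l\gg0$. After further blow-ups, the discrete valuation ring $R=\sO_\Sigma[w/u^l]_{(u)}$ is a local ring of $\Sigma'$. Choose finitely many generators of the coordinate ring of an affine neighborhood of $\zeta$, including $u,u_2,\dots,u_d$. Each generator $h$ is a quotient of regular functions on $X$, and $\varphi\equiv\pi$ modulo $u^lR$. Since $l$ is large, $\psi^*h\equiv h$ modulo $u^2R$.

It follows that $\psi$ maps the closed point of $\operatorname{Spec}R$ to $\zeta$, and that $\psi^*u$ is a uniformizer. Moreover, modulo $u$, the map $\psi^*$ sends the basis $\dlog u,du_2,\dots,du_d$ of $\Omega^1_Y(\log E)_\zeta$ to the same forms on $R$. Together with $d(w/u^l)$, these form a basis of the logarithmic one-forms on $R$. The leading polar term of $s$ therefore has nonzero pull-back, a contradiction.
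\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The statement is local on $X$, so we may work in the setting of Section \ref{sec:cor}. It is clear for $j\geq d$, by the dimension of the fibers of $\pi$. The remaining cases are Propositions \ref{prop:columns} and \ref{prop:row}.
\end{proof}

We turn to the counterexamples and keep the notation of Section \ref{sec:cover}.

\begin{prop}\label{prop:affine}
For $n\geq4$, there is a log resolution $\pi_n\colon Y^{(n)}\to\A^{n+2}$ with reduced exceptional divisor $E$ such that $H^j(Y^{(n)},\Omega^i_{Y^{(n)},E})\neq0$ in each of the following cases:
\[
j=n\ \text{ and }\ 3\leq i\leq n-1;\qquad\qquad (i,j)=(n,n-1).
\]
\end{prop}
\begin{proof}
Put $D=B+H$, and consider the exact sequence
\[
0\to\Omega^i_{P,D}\to\Omega^i_{P,B}\to\Omega^i_{H,B_H}\to0 .
\]
By Lemma \ref{lem:blowup}(1), Lemma \ref{lem:arr} and the K\"unneth formula, $H^q(P,\Omega^i_{P,B})=0$ for $i+q>n+1$. In both cases of the statement, $q=j-1$ satisfies this inequality. Hence $H^{j-1}(H,\Omega^i_{H,B_H})$ injects into $H^j(P,\Omega^i_{P,D})$, and the latter is nonzero by Proposition \ref{prop:H}.

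It remains to replace $D$ by an exceptional divisor. Let $D_1,\dots,D_r$ be the components of $D$ that are not exceptional over $\A^{n+1}$. On $P\times\A^1$, consider the snc divisor $D\times\A^1+P\times\{0\}$. For $l=1,\dots,r$ in turn, blow up the intersection of the strict transforms of $D_l\times\A^1$ and $P\times\{0\}$. Call the result $Y^{(n)}$. All centers are strata of an snc divisor, so $Y^{(n)}\to\A^{n+2}$ is a log resolution.

Each center is a Cartier divisor on the strict transform of $P\times\{0\}$. This strict transform therefore defines a section $P\to Y^{(n)}$ of the projection $Y^{(n)}\to P$. The projection maps $E$ into $D$, and the section maps $D$ into $E$. Thus $H^j(P,\Omega^i_{P,D})$ is a direct summand of $H^j(Y^{(n)},\Omega^i_{Y^{(n)},E})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(i,j)$ satisfy \eqref{eq:bad}. Then $i,j\geq3$. We first treat $X=\A^d$. By the K\"unneth formula, non-vanishing for $\pi_n$ in bidegree $(i',j)$ gives non-vanishing for $\pi_n\times\id_{\A^m}$ in all bidegrees $(i'+c,j)$ with $0\leq c\leq m$. We take $m=d-n-2$, with $n$ chosen as follows.
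\begin{itemize}
\item If $i=d-2$, then $3\leq j\leq d-3$. Take $n=j+1$, $i'=n$ and $c=m$.
\item If $i\leq d-3$, then $4\leq j\leq d-2$. Take $n=j$. For $3\leq i'\leq n-1$, the sums $i'+c$ cover all integers from $3$ to $d-3$.
\end{itemize}
Let $w$ be the last coordinate of $\A^{n+2}$. Let $\mathbb G_m$ act with weight $N$ on each $x_l$, weight $\deg f$ on $t$, and weight one on $w$ and on $\A^m$. The construction is equivariant and the weights are positive. Hence the nonzero higher direct image has nonzero stalk at the origin.

Now let $X$ be arbitrary, with a log resolution $X_0\to X$ and reduced exceptional divisor $E_0$. Fix a projective embedding of $X_0$. Choose general homogeneous polynomials $x_1,\dots,x_n,t,w$ whose degrees are the above weights. After trivializing $\sO_{X_0}(1)$, they define local maps $\beta\colon X_0\to\A^{n+2}$. By equivariance, the pull-backs of $Y^{(n)}$ glue to a projective morphism $Y\to X_0$. We check that $Y\to X$ is a log resolution.

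Stratify $\A^{n+2}$ according to which of the functions
\[
\ell\in V\setminus\{0\},\qquad t,\qquad t^N-f,\qquad w
\]
vanish. The strata are smooth and $\mathbb G_m$-stable. \'Etale locally along a stratum $T$ of codimension $e$, the divisors of these functions are pulled back under a smooth map $\rho$ to $\A^e$ with $\rho^{-1}(0)=T$. At points where $t=f=0$, this is seen by absorbing into $t$ an $N$-th root of the product of the invertible linear factors of $f$. At the other points it is immediate. Every center in our construction is obtained from these divisors and the earlier exceptional divisors by intersections and strict transforms. So $Y^{(n)}$ and its boundary are also pulled back under $\rho$.

The polynomials of each positive degree generate the first-order jets on $X_0$. The usual dimension count, valid in all characteristics, shows that the restriction of a general $\beta$ to every stratum of $(X_0,E_0)$ is transversal to every $T$. Hence $\rho\circ\beta$ is smooth on the strata of $(X_0,E_0)$ near $\beta^{-1}(T)$. It follows that $Y$ is smooth and birational to $X_0$, and that its exceptional divisor over $X$ is snc.

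Since $n+2\leq d$ and the polynomials are general, they have a common zero in the open set on which $X_0\to X$ is an isomorphism. The map $\beta$ is smooth at this point. There $Y\to X$ is \'etale locally $\pi_n\times\id_{\A^m}$ near the origin, and flat base change gives $R^j\pi_*\Omega^i_Y(\log E)(-E)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $d\leq5$, every pair with $i\leq d$ and $i+j>d$ is covered by Theorem \ref{B}. If $d\geq6$, apply Theorem \ref{A} with $(i,j)=(d-2,3)$.
\end{proof}

\end{document}
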